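\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pstar}{\mathcal{P}^*}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ov}{\operatorname{ov}}

\begin{document}
\title{Products of Random Stochastic Matrices without Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study products of independent, not necessarily identically distributed, random stochastic matrices. Touri and Nedi\'c proved that a balanced and strongly aperiodic chain of such matrices is almost surely infinite flow stable: its products converge, and the limiting rows agree on each component of the infinite flow graph. We remove the balance assumption. We show that a strongly aperiodic chain is almost surely infinite flow stable, or ergodic, if and only if its expected chain is. No condition on the expected chain that is weaker than infinite flow stability guarantees even convergence. The proof rests on a structure theorem for arbitrary independent chains, which also gives a necessary and sufficient condition, in terms of second moments, when no aperiodicity is assumed. For adapted chains with diagonal entries bounded away from zero, we weaken balance to approximate reciprocity. Finally, we determine the positive steady states for which aperiodicity is not needed at all.
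\end{abstract}

\section{Introduction}
Many algorithms for distributed computation, and many models of opinion formation, repeatedly replace the state of each agent by a weighted average of the current states. Their long-run behavior is that of a product of stochastic matrices. When links fail or updates are scheduled at random, the matrices are random, and one would like to predict the behavior of their product from their expectations.

The deterministic theory goes back to Kolmogorov \cite{Kol} and Blackwell \cite{Bla}, and it was connected with consensus in \cite{CS}. For i.i.d.\ matrices with positive diagonals, Tahbaz-Salehi and Jadbabaie \cite{TJ} showed that ergodicity is decided by the expected matrix. For independent matrices with time-varying laws, Touri and Nedi\'c obtained a result of this kind when the expected matrices share a positive steady state \cite{TN11}. They then proved that every independent chain which is \emph{balanced} and \emph{strongly aperiodic} has almost surely convergent products, whose limiting rows agree on each component of the infinite flow graph \cite[Theorem~1]{TN}. This conclusion is known as \emph{infinite flow stability}. Their proof passes through the class $\Pstar$ of chains having an absolute probability sequence bounded away from zero.

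That theorem has been extended in several ways. Touri and Langbort \cite{TL} treated adapted chains that are balanced in conditional expectation and have diagonal entries bounded away from zero. Bolouki and Malham\'e \cite{BM} characterized the deterministic chains in $\Pstar$ with convergent products. The closest result to ours is due to Parasnis, Franceschetti and Touri \cite{PFT}. They proved that a deterministic strongly aperiodic chain is in $\Pstar$ exactly when it is \emph{approximately reciprocal}, and deduced that this property of the expected chain can replace balance. All of these extensions concern chains in $\Pstar$, a class which already excludes a fixed leader with one follower. Outside $\Pstar$, the equivalence between ergodicity of a random chain and of its expected chain was proved in \cite{PVFT} for zero-one matrices with independent rows.

In this paper we dispense with balance, reciprocity and the class $\Pstar$ for independent chains. The absolute probability sequences of a chain form a simplex, and we compare the simplex of a sample path with that of the expected chain. We find that each vertex of the latter splits into a non-random number of equally weighted vertices of the former. For i.i.d.\ random maps, such equal weights were found by Le~Jan \cite{LeJ} and Friedman \cite{Fri}; see also \cite{Yano}. We then show that strong aperiodicity prevents splitting. For this we use the quadratic Lyapunov function of \cite{TN}, together with a variance inequality that is inherited by products of any length.

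Our contributions are as follows: 1) we prove that a strongly aperiodic independent chain is infinite flow stable, or ergodic, exactly when its expected chain is, and we show that this is sharp; 2) we prove the splitting theorem for arbitrary independent chains, and derive a necessary and sufficient condition for their infinite flow stability; 3) we extend the convergence theorem of \cite{TL} from balanced to approximately reciprocal adapted chains; and 4) we characterize the positive steady states that imply stability by themselves.

Section~\ref{sec:setting} contains the definitions and the main theorem. Section~\ref{sec:aps} collects the deterministic facts that we need. Section~\ref{sec:indep} treats arbitrary independent chains, and Section~\ref{sec:aper} proves the main theorem and examines its sharpness. Adapted chains are the subject of Section~\ref{sec:adapted}. Section~\ref{sec:matrix} relates the results to the period of a non-negative matrix, and Section~\ref{sec:conclusion} concludes.

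\section{Problem Setting}\label{sec:setting}
A \emph{chain} is a sequence $B=\{B(k)\}_{k\ge1}$ of $m\times m$ row-stochastic matrices. We write
\[B(k:n)=B(k)\cdots B(n+1)\quad\text{for }k>n\ge0,\qquad B(n:n)=I.\]
The $i$th row of a matrix $M$ is denoted by $M_i$ and regarded as a vector in $\R^m$. For $S\subseteq[m]=\{1,\dots,m\}$ with complement $\bar S$, we put $M_{S\bar S}=\sum_{i\in S,j\in\bar S}M_{ij}$, and $p[S]=\sum_{i\in S}p_i$ for a vector $p$. The norm $\|\cdot\|$ is the $\ell_1$-norm, $e_1,\dots,e_m$ is the standard basis, and $e=\sum_ie_i$. For a stochastic vector $p$ and $x\in\R^m$, let
\[\Var_p(x)=\sum_ip_ix_i^2-(p^Tx)^2=\sum_{i<j}p_ip_j(x_i-x_j)^2=\min_{c\in\R}\sum_ip_i(x_i-c)^2 .\]

The \emph{infinite flow graph} of $B$ has vertex set $[m]$, and it joins $i\ne j$ when $\sum_k(B_{ij}(k)+B_{ji}(k))=\infty$. Let $\tau(B)$ be the number of its connected components. The chain is \emph{infinite flow stable} if, for every $n$, the limit $B(\infty:n)=\lim_kB(k:n)$ exists and its rows $i$ and $j$ coincide whenever $i$ and $j$ lie in the same component. It is \emph{ergodic} if each of these limits exists and has identical rows.

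An \emph{absolute probability sequence} for $B$ is a sequence $p=\{p(n)\}_{n\ge0}$ of stochastic vectors with $p^T(n+1)B(n+1)=p^T(n)$ for all $n$. Let $\Pi(B)$ be the set of these sequences. The \emph{rank} $\rho(B)$ is the dimension of the linear span of $\Pi(B)$. As we recall in Section~\ref{sec:aps}, for large $n$ it is the rank of every limit point of $B(k:n)$.

A random chain $W$ is \emph{independent} if $W(1),W(2),\dots$ are independent. Its \emph{expected chain} is $A(k)=\E[W(k)]$. As in \cite{TN}, $W$ is \emph{strongly aperiodic} if for some $\gamma\in(0,1]$,
\begin{equation}\label{eq:sa}
\E[W_{ii}(k)W_{ij}(k)]\ge\gamma A_{ij}(k)\qquad\text{for all $i\ne j$ and all $k$}.
\end{equation}
We call $W$ \emph{dispersive} if for some $\gamma\in(0,1]$,
\begin{equation}\label{eq:disp}
\E[\Var_{W_i(k)}(x)]\ge\gamma\Var_{A_i(k)}(x)\qquad\text{for all $i$, $k$ and $x\in\R^m$}.
\end{equation}
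Every deterministic chain is dispersive, and so is every strongly aperiodic chain (Lemma~\ref{lem:sa}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $W$ be an independent chain that is strongly aperiodic or, more generally, dispersive, and let $A$ be its expected chain. Then $\rho(W)=\rho(A)$ almost surely. Moreover:
\begin{enumerate}
\item[(a)] $W$ is almost surely infinite flow stable if and only if $A$ is infinite flow stable;
\item[(b)] $W$ is almost surely ergodic if and only if $A$ is ergodic.
\end{enumerate}
The same conclusions hold for any independent chain in which the rows of each $W(k)$ are pairwise independent.
\end{theorem}

The proof is given in Section~\ref{sec:aper}. To compare the theorem with earlier results, recall from \cite{PFT} that a deterministic chain $A$ is \emph{approximately reciprocal} if there are $\alpha>0$ and $\beta\ge0$ such that
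\begin{equation}\label{eq:recip}
\alpha\sum_{l=n+1}^kA_{S\bar S}(l)\le\sum_{l=n+1}^kA_{\bar SS}(l)+\beta\qquad\text{for all $S\subseteq[m]$ and $k>n\ge0$}.
\end{equation}
Balance is the case $\beta=0$. Summing \eqref{eq:sa} over $j\neq i$ and using Jensen's inequality gives $A_{ii}(k)\ge\gamma$. A deterministic chain with such a diagonal that satisfies \eqref{eq:recip} is infinite flow stable \cite{PFT}. Hence the hypotheses of \cite[Theorem~1]{TN}, and of its extension in \cite{PFT}, are special cases of the condition in (a). By Theorem~\ref{thm:main}, any other deterministic criterion for stability or ergodicity now applies to strongly aperiodic independent chains as well.

\section{Absolute Probability Sequences}\label{sec:aps}
In this section $B$ is deterministic. The facts below are essentially known. They descend from \cite{Kol,Bla}, and the rank of a chain, with its lower bound in terms of the infinite flow graph, is studied in \cite{BMSM}. We prove them in the form in which they will be used.

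\subsection{The Rank of a Chain}
For stochastic vectors $u,v$, let $\ov(u,v)=\sum_i\min(u_i,v_i)$.

\begin{definition}
A sequence $p\in\Pi(B)$ is \emph{pure} if
\begin{equation}\label{eq:pure}
\lim_{k\to\infty}\sum_ip_i(k)\,\|B_i(k:n)-p(n)\|=0\qquad\text{for every }n\ge0.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:simplex}
Let $\rho=\rho(B)$. Then $1\le\rho\le m$, and the following hold.
\begin{enumerate}
\item[(a)] $\Pi(B)$ is the convex hull of linearly independent sequences $p^1,\dots,p^\rho$, called its vertices. The vertices are exactly the pure sequences.
\item[(b)] $\ov(p^a(k),p^b(k))\to0$ for $a\ne b$, and there are partitions $T_1(k),\dots,T_\rho(k)$ of $[m]$ such that $p^a(k)[T_a(k)]\to1$ for each $a$.
\item[(c)] For all large $n$, every limit point of $B(k:n)$ as $k\to\infty$ has rank $\rho$. The chain is ergodic if and only if $\rho=1$.
\end{enumerate}
\end{lemma}
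\begin{proof}
Every sequence of times tending to infinity has a subsequence $\{k_s\}$ along which $B(k_s:n)\to Q(n)$ for all $n$. Call such a $Q$ a \emph{limit system}. Since $Q(n+1)B(n+1)=Q(n)$, its rows $q^i=\{Q_i(n)\}_n$ belong to $\Pi(B)$. If $p\in\Pi(B)$ and $c$ is a limit point of $p(k_s)$, then $p^T(n)=p^T(k_s)B(k_s:n)$ gives $p=\sum_ic_iq^i$. Thus, for every limit system,
\begin{equation}\label{eq:hull}
\Pi(B)=\operatorname{conv}\{q^1,\dots,q^m\}.
\end{equation}
If $p$ is an extreme point, then $q^i=p$ whenever $c_i>0$. So the sum in \eqref{eq:pure} tends to zero along a subsequence of any given sequence of times, and $p$ is pure.

Let $p,q$ be pure, with $p(n)\ne q(n)$. The triangle inequality gives
\[\|p(n)-q(n)\|\ov(p(k),q(k))\le\sum_ip_i(k)\|B_i(k:n)-p(n)\|+\sum_iq_i(k)\|B_i(k:n)-q(n)\|,\]
so $\ov(p(k),q(k))\to0$. Given finitely many distinct pure sequences $p^a$, place $i$ in $T_a(k)$ for the first $a$ that maximizes $p^a_i(k)$. Then
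\[1-p^a(k)[T_a(k)]\le\sum_{b\ne a}\ov(p^a(k),p^b(k))\to0.\]
Evaluating a linear relation among the $p^a$ on the sets $T_b(k)$ shows that all its coefficients vanish. Hence distinct pure sequences are linearly independent. Since every element of $\Pi(B)$ is a combination of the extreme points, no other sequence is pure. This proves (a) and (b).

Because $p(n)$ determines the earlier terms of $p$ linearly, the vectors $p^1(n),\dots,p^\rho(n)$ are linearly independent for all large $n$. Every limit point of $B(k:n)$ extends to a limit system, so (c) follows from \eqref{eq:hull}.
\end{proof}

\subsection{The Role of the Infinite Flow Graph}
Infinite flow stability can also be expressed through the rank.

\begin{lemma}\label{lem:flow}
We have $\rho(B)\ge\tau(B)$, with equality if and only if $B$ is infinite flow stable.
\end{lemma}
\begin{proof}
Let $S_1,\dots,S_\tau$ be the components. For a component $S$ and $i\in S$, induction on $k$ gives $B_i(k:n)[\bar S]\le\sum_{l=n+1}^kB_{S\bar S}(l)$, and the series $\sum_lB_{S\bar S}(l)$ converges. So any row $q$ of a limit system, with index in $S_a$, satisfies
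\begin{equation}\label{eq:conc}
\lim_{n\to\infty}q(n)[S_b]=\mathbf 1_{\{a=b\}}.
\end{equation}
Fix one such row $h^a$ for each $a$. By \eqref{eq:conc} these are linearly independent, so $\rho\ge\tau$. If $\rho=\tau$, their span contains $\Pi(B)$, and \eqref{eq:conc} shows that every row with index in $S_a$, of every limit system, equals $h^a$. This is infinite flow stability. Conversely, the limit system of an infinite flow stable chain has at most $\tau$ distinct rows, so $\rho\le\tau$ by \eqref{eq:hull}.
\end{proof}

A series of independent $[0,2]$-valued random variables converges almost surely if the means are summable, and diverges almost surely otherwise. Therefore an independent chain has the same infinite flow graph as its expected chain, and
\begin{equation}\label{eq:tau}
\tau(W)=\tau(A)\qquad\text{almost surely}.
\end{equation}

\section{Independent Chains}\label{sec:indep}
In this section $W$ is an arbitrary independent chain. Let $\F_k=\sigma(W(l):l\le k)$ and $\G_n=\sigma(W(l):l>n)$. Let $d=\rho(A)$, and let $\pi^1,\dots,\pi^d$ be the vertices of $\Pi(A)$.

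\subsection{Splitting of the Vertices}
We begin with a time-varying form of the familiar correspondence between stationary measures and invariant random measures of a random dynamical system \cite{LeJ,Cra}.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item[(a)] For $\pi\in\Pi(A)$, the limits $\hat\pi^T(n)=\lim_k\pi^T(k)W(k:n)$ exist and $\hat\pi\in\Pi(W)$, almost surely. The vector $\hat\pi(n)$ is $\G_n$-measurable and has mean $\pi(n)$.
\item[(b)] Let $P$ be a random sequence such that $P\in\Pi(W)$ almost surely and $P(n)$ is $\G_n$-measurable for each $n$. Then $\pi=\E[P]$ belongs to $\Pi(A)$, and $P=\hat\pi$ almost surely.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence $\{\pi^T(k)W(k:n)\}_{k\ge n}$ is a bounded martingale starting at $\pi^T(n)$. Together with $W(k:n)=W(k:n+1)W(n+1)$, this gives (a). In (b), we have $P^T(n)=P^T(k)W(k:n)$, and $P(k)$ is independent of $\F_k$. Hence
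\[\E[P^T(n)\mid\F_k]=\pi^T(k)W(k:n).\]
Taking expectations shows that $\pi\in\Pi(A)$. As $k\to\infty$, the left side tends to $P^T(n)$ by L\'evy's upward theorem.
\end{proof}

The structure theorem comes from applying part (b) to the barycenter of the simplex $\Pi(W)$.

\begin{theorem}\label{thm:split}
For every independent chain $W$ there are non-random positive integers $r_1,\dots,r_d$ with the following property. Almost surely, the vertices of $\Pi(W)$ can be partitioned into sets $\V_1,\dots,\V_d$ such that $|\V_a|=r_a$,
\begin{equation}\label{eq:bary}
\hat\pi^a=\frac1{r_a}\sum_{p\in\V_a}p,
\end{equation}
and, for every $n\ge0$,
\begin{equation}\label{eq:emp}
\sum_i\pi^a_i(k)\,\delta_{W_i(k:n)}\longrightarrow\frac1{r_a}\sum_{p\in\V_a}\delta_{p(n)}\qquad\text{weakly as }k\to\infty.
\end{equation}
In particular, $\rho(W)=r_1+\dots+r_d\ge\rho(A)$ almost surely.
\end{theorem}
\begin{proof}
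For a deterministic chain $B$, let $b^B$ be the arithmetic mean of the vertices of $\Pi(B)$. By \eqref{eq:pure}, the pairs $(B,p)$ with $p$ pure for $B$ form a Borel set in a product of compact metric spaces, and its sections are finite. The Lusin--Novikov theorem \cite[Theorem~18.10]{Kec} states that a Borel set with countable sections is a countable union of Borel graphs. So $\rho(B)$ and $b^B$ are Borel functions of $B$.

Dropping the first $n$ terms of a sequence is an affine bijection from $\Pi(B)$ onto $\Pi(\{B(n+k)\}_{k\ge1})$. Hence $\rho(W)$ and $b^W(n)$ are $\G_n$-measurable for each $n$. By Kolmogorov's zero-one law, $\rho(W)$ is almost surely a constant $R$. By Lemma~\ref{lem:lift}(b), $\E[b^W]=\sum_ac_a\pi^a$ for some non-random $c_a\ge0$, and
\begin{equation}\label{eq:key}
b^W=\sum_{a=1}^dc_a\hat\pi^a\qquad\text{almost surely}.
\end{equation}

Write $\hat\pi^a$ as a convex combination of the vertices of $\Pi(W)$, and let $\V_a$ be the set of vertices with positive weight. For $a\ne a'$, Jensen's inequality and Lemma~\ref{lem:simplex}(b) give
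\[\E[\ov(\hat\pi^a(k),\hat\pi^{a'}(k))]\le\ov(\pi^a(k),\pi^{a'}(k))\to0.\]
By Fatou's lemma, $\liminf_k\ov(\hat\pi^a(k),\hat\pi^{a'}(k))=0$ almost surely. A vertex with weight at least $\varepsilon$ in both sequences would keep this quantity at least $\varepsilon$ for all $k$. So the sets $\V_a$ are almost surely disjoint.

Now compare weights in \eqref{eq:key}. Every vertex has weight $1/R$ on the left. It therefore belongs to exactly one $\V_a$, for which $c_a>0$, and its weight in $\hat\pi^a$ is $1/(c_aR)$. These weights add up to one, so $|\V_a|=c_aR$. This proves \eqref{eq:bary} with $r_a=c_aR$.

To prove \eqref{eq:emp}, let $g$ be a continuous function on the set of stochastic vectors. By \eqref{eq:bary}, purity and the uniform continuity of $g$,
\[Y_k:=\sum_i\hat\pi^a_i(k)\,g(W_i(k:n))\longrightarrow Y:=\frac1{r_a}\sum_{p\in\V_a}g(p(n))\qquad\text{almost surely}.\]
The $Y_k$ are uniformly bounded and $Y$ is a function of $W$. By dominated convergence for conditional expectations \cite[Section~4.6]{Dur}, $\E[Y_k\mid\F_k]\to Y$ almost surely. Since $\hat\pi^a(k)$ is independent of $\F_k$, we have $\E[Y_k\mid\F_k]=\sum_i\pi^a_i(k)g(W_i(k:n))$. Letting $g$ range over a countable dense set completes the proof.
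\end{proof}

Whether a vertex splits can be read from the dynamics $x(k)=W(k)x(k-1)$.

\begin{corollary}\label{cor:var}
Suppose that $\E[\Var_{\pi^a(k)}(W(k:t_0)e_j)]\to0$ as $k\to\infty$, for all $t_0\ge0$ and $j\in[m]$. Then $r_a=1$.
\end{corollary}
\begin{proof}
By \eqref{eq:emp}, the variance inside the expectation converges almost surely to the variance of the $r_a$ equally weighted numbers $p_j(t_0)$, $p\in\V_a$. So these numbers coincide for all $j$ and $t_0$.
\end{proof}

\subsection{A Criterion without Aperiodicity}
Second moments are a standard tool for i.i.d.\ consensus models (see, e.g., \cite{FZ}). With Theorem~\ref{thm:split}, they decide infinite flow stability for all independent chains.

\begin{theorem}\label{thm:tensor}
Let $W$ be an independent chain, and let $C(k)=\E[W(k)\otimes W(k)]$. Then $W$ is almost surely infinite flow stable if and only if $\rho(C)=\tau(A)^2$.
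\end{theorem}
\begin{proof}
The chain $W\otimes W$ is independent, and its products are $W(k:n)\otimes W(k:n)$. Its rank is $\rho(W)^2$ by Lemma~\ref{lem:simplex}(c), so $\rho(C)\le\rho(W)^2$ by Theorem~\ref{thm:split}. Define
\[\mu^{ab}(n)=\E[\hat\pi^a(n)\otimes\hat\pi^b(n)],\qquad \nu^a(n)=\E\Big[\frac1{r_a}\sum_{p\in\V_a}p(n)\otimes p(n)\Big].\]
Both random vectors here are $\G_n$-measurable, the second by \eqref{eq:emp}. Lemma~\ref{lem:lift}(b), applied to $W\otimes W$, shows that $\mu^{ab},\nu^a\in\Pi(C)$.

Take the partitions $T_a(k)$ of Lemma~\ref{lem:simplex}(b) for $A$. The marginals of $\mu^{ab}(k)$ are $\pi^a(k)$ and $\pi^b(k)$, so its mass on $T_a(k)\times T_b(k)$ tends to one. Likewise, the mass of $\nu^a(k)$ on $T_a(k)\times T_a(k)$ tends to one. Thus the $\mu^{ab}$ are linearly independent, and
\[\tau(A)^2\le d^2\le\rho(C)\le\rho(W)^2.\]
If $W$ is almost surely infinite flow stable, all four terms are equal by Lemma~\ref{lem:flow} and \eqref{eq:tau}.

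Conversely, suppose that $\rho(C)=\tau(A)^2$. Then $d=\tau(A)$, and each $\nu^a$ lies in the span of the $d^2$ sequences $\mu^{bb'}$. Evaluating on the product sets gives $\nu^a=\mu^{aa}$. The $(i,i)$ entry of this identity reads
\[\E\Big[\sum_{p\in\V_a}(p_i(n)-\hat\pi^a_i(n))^2\Big]=0.\]
Hence every $r_a$ equals one, and $\rho(W)=d=\tau(W)$ almost surely. Lemma~\ref{lem:flow} completes the proof.
\end{proof}

\section{Strongly Aperiodic Chains}\label{sec:aper}
We now show that no vertex splits under the hypotheses of Theorem~\ref{thm:main}.

\subsection{Decrease of the Quadratic Lyapunov Function}
\begin{lemma}\label{lem:sa}
A strongly aperiodic chain is dispersive, with the same $\gamma$.
\end{lemma}
\begin{proof}
We have $\Var_{W_i(k)}(x)\ge\sum_{j\ne i}W_{ii}(k)W_{ij}(k)(x_j-x_i)^2$. By \eqref{eq:sa}, the expectation of the right side is at least $\gamma\sum_jA_{ij}(k)(x_j-x_i)^2\ge\gamma\Var_{A_i(k)}(x)$.
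\end{proof}

Unlike \eqref{eq:sa}, condition \eqref{eq:disp} passes to products with no loss in the constant. The reason is the law of total variance: for a stochastic vector $p$ and a stochastic matrix $M$,
\begin{equation}\label{eq:total}
\Var_{M^Tp}(x)=\sum_jp_j\Var_{M_j}(x)+\Var_p(Mx).
\end{equation}

\begin{lemma}\label{lem:prod}
If an independent chain satisfies \eqref{eq:disp}, then
\[\E[\Var_{W_i(k:n)}(x)]\ge\gamma\Var_{A_i(k:n)}(x)\qquad\text{for all $i$, $x$ and $k\ge n$}.\]
\end{lemma}
\begin{proof}
Both sides vanish for $k=n$. For the inductive step, let $U=W(k-1:n)$. It is independent of $W(k)$ and has mean $\bar U=A(k-1:n)$. By \eqref{eq:total},
\[\E[\Var_{W_i(k:n)}(x)]=\sum_jA_{ij}(k)\,\E[\Var_{U_j}(x)]+\E[\Var_{W_i(k)}(Ux)].\]
The sum is at least $\gamma\sum_jA_{ij}(k)\Var_{\bar U_j}(x)$ by induction. Applying \eqref{eq:disp} conditionally on $U$ bounds the last term below by $\gamma\,\E[\Var_{A_i(k)}(Ux)]$. This is at least $\gamma\Var_{A_i(k)}(\bar Ux)$, since $\Var_p(\cdot)$ is convex. By \eqref{eq:total}, the two bounds add up to $\gamma\Var_{A_i(k:n)}(x)$.
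\end{proof}

The function $\Var_{\pi(k)}(x)$ is the quadratic Lyapunov function of \cite{TN}. The next result says that its expected decrease along the random dynamics is at least $\gamma$ times its decrease along the expected dynamics. The constant depends neither on $m$ nor on the length of the time interval.

\begin{theorem}\label{thm:decrease}
Let $W$ be an independent chain satisfying \eqref{eq:disp}, and let $\pi\in\Pi(A)$. For all $k\ge n$ and $x\in\R^m$,
\[\E[\Var_{\pi(k)}(W(k:n)x)]\le(1-\gamma)\Var_{\pi(n)}(x)+\gamma\Var_{\pi(k)}(A(k:n)x).\]
\end{theorem}
\begin{proof}
The map $p\mapsto\Var_p(x)$ is concave, and $W^T(k:n)\pi(k)$ has mean $\pi(n)$. So \eqref{eq:total} and Lemma~\ref{lem:prod} give
\[\Var_{\pi(n)}(x)\ge\gamma\sum_i\pi_i(k)\Var_{A_i(k:n)}(x)+\E[\Var_{\pi(k)}(W(k:n)x)].\]
By \eqref{eq:total} for $A(k:n)$, the sum over $i$ equals $\Var_{\pi(n)}(x)-\Var_{\pi(k)}(A(k:n)x)$.
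\end{proof}

\subsection{Proof of the Main Result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a vertex $\pi=\pi^a$ of $\Pi(A)$, a time $t_0$ and a vector $x(t_0)\in[0,1]^m$. Let $x(k)=W(k:t_0)x(t_0)$ and $v(k)=\E[\Var_{\pi(k)}(x(k))]$. We claim that $v(k)\to0$.

For $k\ge n\ge t_0$, put $\Delta(k,n)=\sum_j\pi_j(k)\|A_j(k:n)-\pi(n)\|$. Since $\pi$ is pure, $\Delta(k,n)\to0$ as $k\to\infty$. Since $x(n)\in[0,1]^m$,
\begin{equation}\label{eq:mix}
\sum_j\pi_j(k)\,\big|(A(k:n)x(n))_j-\pi^T(n)x(n)\big|\le\Delta(k,n).
\end{equation}
We also use the bound $\Var_p(y)\le\sum_jp_j|y_j-c|$, valid for $y\in[0,1]^m$ and $c\in[0,1]$.

Suppose first that $W$ is dispersive, which by Lemma~\ref{lem:sa} includes the strongly aperiodic case. As $x(n)$ is independent of $W(k:n)$, Theorem~\ref{thm:decrease} and \eqref{eq:mix} give
\[v(k)\le(1-\gamma)v(n)+\gamma\Delta(k,n).\]
Letting $k\to\infty$ and then $n\to\infty$ yields $\limsup v\le(1-\gamma)\limsup v$, which proves the claim.

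Suppose next that the rows of each $W(k)$ are pairwise independent. Let $\xi(l)=(W(l)-A(l))x(l-1)$. The variables $\xi_i(l)$, for $i\in[m]$ and $l>t_0$, are pairwise orthogonal in $L^2$, and
\[x(k)-A(k:n)x(n)=\sum_{l=n+1}^kA(k:l)\xi(l).\]
Multiplying by $\pi^T(k)$ shows that $|\sum_{l=n+1}^k\pi^T(l)\xi(l)|\le1$. Hence $\varepsilon_n=\sum_{l>n}\sum_i\pi_i(l)^2\,\E[\xi_i(l)^2]$ is the tail of a convergent series. Because $0\le\pi_j(k)A_{ji}(k:l)\le\pi_i(l)$, orthogonality gives
\[\E\Big[\pi_j(k)^2\big(x(k)-A(k:n)x(n)\big)_j^2\Big]\le\varepsilon_n\qquad\text{for each }j.\]
With \eqref{eq:mix}, this yields $v(k)\le m\sqrt{\varepsilon_n}+\Delta(k,n)$, and the claim follows again.

By Corollary~\ref{cor:var}, every $r_a$ equals one, so $\rho(W)=\rho(A)$ almost surely. Part (a) follows from Lemma~\ref{lem:flow} and \eqref{eq:tau}, and part (b) from Lemma~\ref{lem:simplex}(c).
\end{proof}

The following variant of a well-known three-agent construction (cf.\ \cite{Mor}) illustrates the theorem in the absence of reciprocity.

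\begin{example}
Let $M^{ij}$ be the $3\times3$ identity matrix with row $i$ replaced by $(e_i+e_j)/2$. Build $A$ in rounds. Round $s$ consists of $\ell_s\ge1$ copies of $M^{21}$, then $M^{12}$, then $\ell_s$ copies of $M^{23}$, then $M^{32}$. Put $q_s=2^{-\ell_s}$. The product over round $s$ has all entries of its first column at least $q_s/4$, so it multiplies $\max_ix_i-\min_ix_i$ by at most $1-q_s/4$. It also preserves the order $x_1\ge x_2\ge x_3$, and for such vectors it multiplies $x_1-x_3$ by at least $1-q_s$. Therefore a strongly aperiodic independent chain with expected chain $A$ is almost surely ergodic if and only if $\sum_s2^{-\ell_s}=\infty$. If $\{\ell_s\}$ is unbounded, \eqref{eq:recip} fails for $S=\{2\}$.
\end{example}

\subsection{Sharpness}
Balance is a condition on the expected chain alone. The condition that replaces it in Theorem~\ref{thm:main}(a) is the weakest possible one of this kind, even if only convergence is required.

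\begin{theorem}\label{thm:optimal}
Let $A$ be a deterministic chain with $\inf_{i,k}A_{ii}(k)>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is infinite flow stable.
\item[(ii)] For every strongly aperiodic independent chain $W$ with expected chain $A$, and every $n$, the product $W(k:n)$ converges almost surely.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii). Assume (ii), and choose $\gamma\in(0,1)$ with $A_{ii}(k)\ge\gamma$ for all $i,k$. Take independent random indices $J_i(k)$ with
\[\Pr(J_i(k)=j)=\frac{A_{ij}(k)-\gamma\mathbf 1_{\{i=j\}}}{1-\gamma},\]
and set $W_i(k)=\gamma e_i+(1-\gamma)e_{J_i(k)}$. This chain is strongly aperiodic and has expected chain $A$. So $W(\infty:n)$ exists almost surely, and $A(k:n)\to\E[W(\infty:n)]$.

If $i\neq j$ and $\sum_kA_{ij}(k)=\infty$, then almost surely $J_i(k)=j$ for infinitely many $k$. At those times,
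\[W_i(k:n)=\gamma W_i(k-1:n)+(1-\gamma)W_j(k-1:n).\]
Hence $W_i(\infty:n)=W_j(\infty:n)$ almost surely. Taking expectations gives (i).
\end{proof}

The constant in \eqref{eq:sa} cannot be allowed to decay, however slowly.

\begin{example}
For $0<\varepsilon\le\frac12$, let $M_\varepsilon=\left(\begin{smallmatrix}1-u&u\\u&1-u\end{smallmatrix}\right)$, where $u$ equals $\varepsilon$ or $1-\varepsilon$ with equal probability. Its mean is $\frac12ee^T$, it satisfies \eqref{eq:sa} with $\gamma=\varepsilon$, and it multiplies $|x_1-x_2|$ by $1-2\varepsilon$. Given positive numbers $\gamma_k\to0$, choose an infinite set of times on which $\gamma_k<\frac12$ and $\sum\gamma_k<\infty$. Use independent copies of $M_{\gamma_k}$ at those times, and the identity at all others. Then \eqref{eq:sa} holds with $\gamma_k$ in place of $\gamma$, and $A$ is balanced and ergodic, but no sample path of $W$ is ergodic.

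The matrix $M_\varepsilon$ also satisfies \eqref{eq:disp} with $\gamma=4\varepsilon(1-\varepsilon)$. For this $\gamma$ and $k=n+1$, it gives equality in Theorem~\ref{thm:decrease}.
\end{example}

One might hope that the convergence of the products of a single given chain is likewise decided by its mean, or by its second moments as in Theorem~\ref{thm:tensor}. In fact, moments of no fixed order suffice.

\begin{example}
Let $W(k)$ have rows $e_1$, $e_2$ and $(\frac14-\eta_k,\frac14+\eta_k,\frac12)$, with independent $\eta_k\in[-\frac14,\frac14]$. This chain is strongly aperiodic. Its dynamics keep $x_1$ and $x_2$ fixed, while
\[x_3(k)=\tfrac12x_3(k-1)+\tfrac14(x_1+x_2)+\eta_k(x_2-x_1).\]
So the products converge exactly when $\eta_k$ does. Fix $N\ge1$, and put $s_k=k^{1/N}$ and $\eta_k=\zeta_k/(4s_k)$. If $\zeta_k$ is uniform on $[-1,1]$, the products converge.

Now let $f_k$ be the polynomial of degree at most $N$ with $\int_{-1}^1t^jf_k(t)\,dt=s_k^j$ for $0\le j\le N$. It depends linearly on these numbers, so $|f_k|\le ck$ on $[-1,1]$ for some $c=c(N)\ge1$. Put $\theta_k=1/(2ck)$, and give $\zeta_k$ the law
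\[\theta_k\delta_{s_k}+\big(\tfrac12-\theta_kf_k(t)\big)\mathbf 1_{[-1,1]}(t)\,dt.\]
All moments up to order $N$ are unchanged. However, $\eta_k\to0$ in probability, while almost surely $\eta_k=\frac14$ infinitely often. So the products diverge almost surely.
\end{example}

\section{Adapted Chains and the Class $\Pstar$}\label{sec:adapted}
In this section $W$ is adapted to an arbitrary filtration $\{\F_k\}$, and $A(k)=\E[W(k)\mid\F_{k-1}]$ is random. We first show that Theorem~\ref{thm:main} does not survive when its hypotheses are simply made conditional, even under balance.

\begin{example}\label{ex:adapted}
Let $m=3$ and $x(0)=(0,\frac23,1)^T$. At time $k$, let $a$ be the index of the median entry of $x(k-1)$. Let $b$ be the index of its smallest entry if $k$ is odd, and of its largest entry if $k$ is even. The matrix $W(k)$ fixes the remaining coordinate, and acts on the coordinates $(a,b)$ by
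\[\begin{pmatrix}1/2&1/2\\0&1\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}0&1\\1/2&1/2\end{pmatrix},\]
according to a fresh fair coin. Then $A_{ab}(k)=\frac34$ and $A_{ba}(k)=\frac14$. So every sample path of $A$ is balanced with diagonal at least $\frac14$, and is therefore infinite flow stable. Condition \eqref{eq:sa} holds conditionally on $\F_{k-1}$, with $\gamma=\frac16$. Yet both matrices replace the values $\{x_a,x_b\}$ by $\{(x_a+x_b)/2,\,x_b\}$. The median of $x(k)$ thus alternates between $\frac23$ and $\frac13$, and $W(k:0)$ never converges.
\end{example}

An almost sure lower bound on the diagonal removes this obstruction. Touri and Langbort \cite{TL} proved this when \eqref{eq:recip} holds with $\beta=0$ and a non-random $\alpha$. We allow any $\alpha$ and $\beta$, which may depend on the sample path.

\begin{theorem}\label{thm:adapted}
Let $W$ be an adapted chain with $W_{ii}(k)\ge\gamma>0$ almost surely, for all $i$ and $k$. Then, on the event that $A$ is approximately reciprocal, $W$ is almost surely infinite flow stable.
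\end{theorem}

An adapted chain is in $\Pstar$ if there are adapted stochastic vectors $\pi(k)$ and a constant $p^*>0$ such that, almost surely, $\pi_i(k)\ge p^*$ and $\E[\pi^T(k+1)W(k+1)\mid\F_k]=\pi^T(k)$ for all $i,k$. We use \cite[Theorem~4]{TN}, by which a chain in $\Pstar$ is almost surely infinite flow stable provided that, for some $\gamma>0$,
\begin{equation}\label{eq:weak}
\E\Big[\sum_lW_{li}(k)W_{lj}(k)\Bigm|\F_{k-1}\Big]\ge\gamma\,(A_{ij}(k)+A_{ji}(k))\qquad\text{for all $i\ne j$ and all $k$}.
\end{equation}
To obtain membership in $\Pstar$, we use the evolving sets of Morris and Peres \cite{MP}, with a potential that records the accumulated imbalance across each cut.

\begin{lemma}\label{lem:column}
Suppose that $W_{ii}(k)\ge\gamma>0$ for all $i,k$, and that \eqref{eq:recip} holds with non-random $\alpha,\beta$, almost surely. Put $\lambda=1/(\alpha\gamma)$ and $K=e^{\lambda\beta}(1+\lambda m/\gamma)$. Then
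\[\E\Big[\sum_iW_{ij}(N:n)\Bigm|\F_n\Big]\ge K^{1-m}e^{-\lambda\beta}\qquad\text{for all $j$ and $N\ge n$}.\]
\end{lemma}
\begin{proof}
For $S\subseteq[m]$, let $D_S(0)=0$ and
\[D_S(k)=\max\{0,\;D_S(k-1)+\alpha A_{S\bar S}(k)-A_{\bar SS}(k)\}.\]
Then $D_S(k)$ is $\F_{k-1}$-measurable. It equals $\max_{t\le k}\sum_{l=t+1}^k(\alpha A_{S\bar S}(l)-A_{\bar SS}(l))$, so it lies in $[0,\beta]$. Define $\Phi_k(S)=K^{|S|}e^{\lambda D_S(k)}$ for $S\ne\emptyset$, and $\Phi_k(\emptyset)=0$.

On an extension of the probability space, take independent variables $U_k$, $k>n$, that are uniform on $(0,1]$ and independent of $\F_\infty=\sigma(\bigcup_k\F_k)$. Put
\[S(n)=\{j\},\qquad S(k)=\{i:\ W_i(k)[S(k-1)]\ge U_k\}.\]
By induction, $\Pr(i\in S(k)\mid\F_\infty)=W_{ij}(k:n)$. We claim that $\Phi_k(S(k))$ is a submartingale for $\mathcal H_k=\F_k\vee\sigma(U_{n+1},\dots,U_k)$.

Condition on $\mathcal H_{k-1}$, and write $S=S(k-1)$. The sets $\emptyset$ and $[m]$ are absorbing and have constant potential, so assume that $S$ is neither. Put $u=A_{S\bar S}(k)$ and $v=A_{\bar SS}(k)$. For $i\in S$ we have $W_i(k)[\bar S]\le1-\gamma$, and $1-w\ge e^{-w/\gamma}$ for $0\le w\le1-\gamma$. Hence, given also $W(k)$, the event $S(k)\supseteq S$ has probability
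\[\min_{i\in S}W_i(k)[S]\ge\exp(-W_{S\bar S}(k)/\gamma),\]
and the event $S(k)\supsetneq S$ has probability
\[\min\Big\{\min_{i\in S}W_i(k)[S],\ \max_{i\notin S}W_i(k)[S]\Big\}\ge\frac\gamma m\,W_{\bar SS}(k).\]
Averaging over $W(k)$ and using Jensen's inequality, we obtain
\[\Pr(S(k)\supseteq S\mid\mathcal H_{k-1})\ge e^{-\lambda\alpha u},\qquad q:=\Pr(S(k)\supsetneq S\mid\mathcal H_{k-1})\ge\gamma v/m.\]
It follows that
\begin{align*}
K^{-|S|}\,\E[\Phi_k(S(k))\mid\mathcal H_{k-1}]
&\ge(e^{-\lambda\alpha u}-q)\,e^{\lambda D_S(k)}+qK\\
&\ge e^{\lambda D_S(k-1)-\lambda v}+q\,(K-e^{\lambda\beta})\\
&\ge e^{\lambda D_S(k-1)}-\lambda ve^{\lambda\beta}+\frac{\gamma v}m\cdot\frac{\lambda m}\gamma\,e^{\lambda\beta}
=e^{\lambda D_S(k-1)}.
\end{align*}
This proves the claim. Consequently,
\[K\le\E[\Phi_N(S(N))\mid\F_n]\le K^me^{\lambda\beta}\,\E\big[\,|S(N)|\bigm|\F_n\big]=K^me^{\lambda\beta}\,\E\Big[\sum_iW_{ij}(N:n)\Bigm|\F_n\Big].\qedhere\]
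\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapted}]
Suppose first that \eqref{eq:recip} holds almost surely with non-random constants. For $N\ge n$, let $z_N(n)=\frac1m\E[\sum_iW_i(N:n)\mid\F_n]$. These vectors are stochastic and $\F_n$-measurable, and their entries are at least $p^*=K^{1-m}e^{-\lambda\beta}/m$ by Lemma~\ref{lem:column}. For $N>n$ they satisfy $\E[z_N^T(n+1)W(n+1)\mid\F_n]=z_N^T(n)$. Choose a subsequence of $N$ along which $z_N(n)$ converges weakly in $L^2$ for every $n$. All of the preceding properties define closed convex sets, so they pass to the weak limits. Thus $W\in\Pstar$. The terms $l=i$ and $l=j$ give \eqref{eq:weak}, and the cited theorem applies.

In general, fix $\alpha$ and $\beta$, and let $\sigma$ be the first $k$ at which \eqref{eq:recip} fails for some $S$ and some $n<k$. Then $\{\sigma\le k\}\in\F_{k-1}$. Replacing $W(k)$ by $I$ for $k\ge\sigma$ therefore gives a chain covered by the first case, which agrees with $W$ on $\{\sigma=\infty\}$. The event that $A$ is approximately reciprocal is the union of these events over $(\alpha,\beta)=(1/s,s)$, $s=1,2,\dots$.
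\end{proof}

\section{Connection to Non-negative Matrix Theory}\label{sec:matrix}
An irreducible stochastic matrix of period $r$ has $r$ cyclic classes, each of stationary mass $1/r$. We return to independent chains and show that the integers $r_a$ of Theorem~\ref{thm:split} obey the same constraint. For i.i.d.\ random maps, this is Friedman's weight argument for road colorings \cite{Fri}.

\begin{corollary}\label{cor:equi}
Let $W$ be any independent chain. For each $a$ and $k$, there is a partition of $[m]$ into $r_a$ sets such that the $\pi^a(k)$-mass of each set tends to $1/r_a$ as $k\to\infty$. In particular, if $A$ is ergodic and its absolute probability sequence $\pi$ satisfies $\limsup_k\max_i\pi_i(k)>\frac12$, then $W$ is almost surely ergodic.
\end{corollary}
\begin{proof}
Fix a sample path on which \eqref{eq:emp} holds for all $n$, and choose $n$ so that the vectors $p(n)$, $p\in\V_a$, are distinct. Group the indices $i$ according to which of these vectors is nearest to $W_i(k:n)$, breaking ties arbitrarily. The masses converge by \eqref{eq:emp}. In the last assertion $d=1$ and $1/r_1>\frac12$, so $\rho(W)=1$.
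\end{proof}

Chains with a common positive steady state in expectation are among the main examples in \cite{TN11,TN}, where they are studied under aperiodicity assumptions. For Lebesgue-almost every steady state, no such assumption is needed.

\begin{theorem}\label{thm:steady}
For a stochastic vector $\pi$ with positive entries, the following are equivalent.
\begin{enumerate}
\item[(i)] The $2^m$ numbers $\pi[S]$, $S\subseteq[m]$, are distinct.
\item[(ii)] Every independent chain with $\pi^T\E[W(k)]=\pi^T$ for all $k$ is almost surely infinite flow stable.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). The constant sequence $\pi$ lies in $\Pi(A)$, so $\pi=\sum_ac_a\pi^a(k)$ for all $k$, with fixed $c_a\ge0$. The partitions of Lemma~\ref{lem:simplex}(b) satisfy $\pi[T_a(k)]\to c_a$. By (i), $T_a(k)$ equals a fixed set $T_a$ for all large $k$. This set is nonempty, so $c_a>0$.

Fix $a$ and put $y_i(k)=c_a\pi^a_i(k)/\pi_i\in[0,1]$. Then $y(k)$ tends to the indicator vector of $T_a$. In other words, $\pi^a(k)$ tends to the normalized restriction of $\pi$ to $T_a$. If $r_a\ge2$, a partition that occurs infinitely often in Corollary~\ref{cor:equi} gives two disjoint subsets of $T_a$ with the same positive $\pi$-mass, contrary to (i). Hence $r_a=1$ for all $a$, and $\rho(W)=d$.

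Next, $\sum_i\pi_iA_{ij}(k)=\pi_j$ and $\sum_i\pi_iA_{ij}(k)y_i(k)=\pi_jy_j(k-1)$. Expanding the square gives
\[\sum_{i,j}\pi_iA_{ij}(k)\,(y_i(k)-y_j(k-1))^2=\sum_i\pi_iy_i(k)^2-\sum_j\pi_jy_j(k-1)^2.\]
The sum of the right side over $k$ is at most one. Therefore $\sum_kA_{ij}(k)<\infty$ for $i\in T_a$ and $j\notin T_a$. As this holds for all $a$, we get $\tau(A)\ge d=\rho(W)$. Lemma~\ref{lem:flow} and \eqref{eq:tau} now give (ii).

If (i) fails, there are disjoint nonempty sets $S,T$ with $\pi[S]=\pi[T]$. Let the rows of $M$ indexed by $S$ be the normalized restriction of $\pi$ to $T$, and those indexed by $T$ its normalized restriction to $S$. Let the other rows be those of $I$. Then $\pi^TM=\pi^T$, but $M$ exchanges the indicator vectors of $S$ and $T$, so $M^k$ does not converge.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We compared the absolute probability sequences of an independent chain with those of its expected chain, and found that randomness can only split each vertex into equally weighted vertices. Strong aperiodicity prevents this, so that rank, ergodicity and infinite flow stability are determined by the expected chain, with no balance assumption. Without aperiodicity, infinite flow stability is determined by the chain of second moments. These criteria reduce the random problem exactly to a deterministic one. They do not compute the rank of a general deterministic chain from its entries. For adapted chains we proved a sufficient condition, and a necessary and sufficient one remains to be found.

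\end{document}
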